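\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,mathtools,booktabs,appendix,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{Random Non-Expected Utility:\\ The Limits of Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random choice of lotteries need not identify a distribution of betweenness preferences \citep{Lin:2020,Lin:2026}. We determine exactly what it does identify, for any number $N+1$ of prizes. Each preference traces a path of indifference hyperplanes, and joint choice across $k$ menus reveals the $k$th moment of the flow along this path and nothing else. It follows that a semialgebraic model identified from $k$ menus has at most $kN$ parameters. The bound is attained for all $k$ and $N$, and it fails for analytic models. For weighted utility, we find the minimal data needed for uniqueness. Whatever the number of prizes, three binary menus suffice, as do one ternary and one binary menu. Two binary menus suffice if there are three prizes or if preferences are required to be monotone, and in no other case.
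\end{abstract}

\section{Introduction}
Suppose that the members of a population differ in their risk preferences, and that an analyst records how often each lottery is chosen from each menu. If all of them maximize expected utility, these frequencies determine the distribution of preferences \citep{Gul:2006}. \cite{Lin:2020} shows that this fails in the betweenness class of \cite{Dekel:1986}, and even in its weighted utility subclass \citep{Chew:1983}. He also proves two positive results for weighted utility, both for three prizes. The distribution is unique if all preferences are monotone in first-order stochastic dominance. Without monotonicity, it is unique if joint choice across three binary menus is observed.

\cite{Lin:2026} allows more prizes. He shows that random choice identifies a distribution of disappointment-averse preferences \citep{Gul:1991}, but that uniqueness for monotone weighted utility breaks down once there are four prizes. He asks which features of a model are responsible for uniqueness. In particular, he notes that both of his identified models have one parameter more than expected utility, while doubting that dimension is the explanation. Three questions thus remain. What does random choice reveal? How large can an identified model be? And how much joint choice is needed when random choice is not enough?

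Our first result answers the first question for the whole betweenness class. As the utility level rises, the indifference hyperplane of a preference moves along a path. Two distributions induce the same random choice if and only if they induce the same mean flow along these paths. They induce the same joint choice across $k$ menus if and only if the flow has the same $k$th moment (Theorem~\ref{thm:flow}).\footnote{With finitely many alternatives, random choice corresponds to a flow on the lattice of subsets \citep{Fiorini:2004}. See \cite{Turansick:2022} and \cite{Caradonna:2024} for identification in that setting. Theorem~\ref{thm:flow} is a counterpart for lotteries, in which the flow lives on a finite-dimensional manifold. For joint choice rules in an abstract setting, see \cite{Chambers:2024}.} Neither monotonicity nor smoothness is assumed.

The second result concerns models described by finitely many polynomial inequalities, as expected utility, disappointment aversion and weighted utility are. With $N+1$ prizes, such a model can be identified from $k$ menus only if it has at most $kN$ parameters, and this bound is sharp (Theorem~\ref{thm:dim}). Expected utility has $N-1$ parameters. Among these models, therefore, {\it one extra parameter is the most that random choice can identify}. The algebraic assumption matters: there are identified analytic models of every dimension. They come from a necessary and sufficient condition for identification of models that are linear in their parameters (Proposition~\ref{prop:linear}).

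The third result settles the data requirement for weighted utility (Theorem~\ref{thm:wu}). Table~\ref{tab} lists the minimal collections of menu sizes that yield uniqueness. The upper-left entry, and the insufficiency of a single menu in the other cells, are due to \cite{Lin:2020,Lin:2026}. We reduce his three binary menus to two for three prizes, and show that three is the exact number for every larger prize set. For three prizes, we also replace monotonicity by a weaker condition, which is necessary as well as sufficient for identification from binary choice when there are no ties (Proposition~\ref{prop:three}).

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
& three prizes & four or more prizes\\
\midrule
monotone weighted utility & $(2)$ & $(2,2)$\\
weighted utility & $(2,2)$ & $(3,2)$ or $(2,2,2)$\\
monotone betweenness & none & none\\
\bottomrule
\end{tabular}
\caption{Minimal sizes of jointly observed menus.}
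\label{tab}
\end{table}

Section 2 sets up the model. Section 3 characterizes observational equivalence and derives the bound on dimension. Section 4 contains the positive results. The appendices prove two lemmas and discuss finitely additive distributions.

\section{Random Utility Model}
\subsection{Random choice and joint choice}
The set of prizes is $W=\{w_0,\dots,w_N\}$, where $N\geq2$. We identify the prizes with the unit vectors of $\R^{N+1}$ and the set $\Delta$ of lotteries with their convex hull. A menu is a nonempty finite subset of $\Delta$.

\begin{definition}
A betweenness preference is a complete, transitive and continuous relation $\succsim$ on $\Delta$, other than total indifference, such that for all $s\in(0,1)$,
$$p\succ q\Rightarrow p\succ sp+(1-s)q\succ q,\qquad p\sim q\Rightarrow p\sim sp+(1-s)q.$$
It is monotone if $p\succsim q$ whenever $p$ first-order stochastically dominates $q$, where prizes with higher indices are better.
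\end{definition}

Let $\Omega_B$ be the set of betweenness preferences, and let $\NN(D,A)$ be the set of those for which $A$ is the set of optimal lotteries in the menu $D$. A random utility on a class $\Omega\subset\Omega_B$ is a countably additive probability measure on the $\sigma$-field that these sets generate on $\Omega$.\footnote{\cite{Lin:2020} defines random utility to be finitely additive, although his moment argument for monotone preferences, like the arguments in \cite{Lin:2026}, concerns ordinary probability distributions. His result on three binary menus needs only finite additivity. Appendix~\ref{app:fa} extends it to all $N$ in that setting, and shows that countable additivity cannot be dropped from Theorem~\ref{thm:wu}.} Following \cite{Lin:2020}, we call a random utility on $\Omega_B$ a random implicit expected utility (RIEU). A random utility on a subclass is also regarded as an RIEU.

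\begin{definition}
A design is a list $(n_1,\dots,n_k)$ with $n_i\in\{2,3,\dots,\infty\}$. It identifies a class $\Omega$ if every random utility $\mu$ on $\Omega$ is determined by the numbers
$$\mu\big(\NN(D_1,A_1)\cap\dots\cap\NN(D_k,A_k)\big),\qquad A_i\subset D_i,\quad |D_i|\leq n_i.$$
\end{definition}

Ordinary random choice is the design $(\infty)$. When we speak of $k$ menus without specifying sizes, we mean $n_1=\dots=n_k=\infty$.

A countable family of Borel sets that separates the points of a Borel subset of a Euclidean space generates its Borel $\sigma$-field \citep{Mackey:1957}. Comparisons of lotteries with rational coordinates separate betweenness preferences (Appendix~\ref{app:path}). So if a class has a one-to-one parametrization under which comparisons define Borel sets, its random utilities are just the Borel distributions of the parameter.

\subsection{Local utility and weighted utility}
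Let $H$ be the set of unit vectors in $\R^{N+1}$ having both a positive and a negative coordinate. Call a lottery {\it intermediate} for $\succsim$ if it is neither best nor worst in $\Delta$. By Lemma~\ref{lem:path} below, an intermediate $p$ has a unique {\it normal} $h(p)\in H$ such that $h(p)\cdot q$ is positive, zero or negative according as $q\succ p$, $q\sim p$ or $q\prec p$.

On $H^*\coloneqq\{h\in H:h_0<0<h_N\}$ we use the coordinates $(v,u)\in(0,1)\times\R^{N-1}$ for which $h$ is a positive multiple of $(0,u,1)-v(1,\dots,1)$. Suppose that $w_N$ is best and $w_0$ is worst. Then the lotteries $p_v\coloneqq vw_N+(1-v)w_0$, $v\in(0,1)$, run through the intermediate indifference classes in increasing order. The normal at $p_v$ has coordinates $(v,u(v))$, and $q$ is ranked against $p_v$ by the sign of
\begin{equation}\label{eq:local}
q_N+\sum_{j=1}^{N-1}u_j(v)q_j-v.
\end{equation}
Thus $u(v)$ is the local utility of \cite{Dekel:1986}.

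Conversely, fix $0<u^0_1<\dots<u^0_{N-1}<1$, and let $u:[0,1]\to\R^{N-1}$ be sufficiently close to the constant $u^0$ in the $C^1$ norm. Then (\ref{eq:local}) is strictly decreasing in $v$ and has a zero $V(q)\in[0,1]$. The function $V$ represents a monotone betweenness preference with local utility $u$.

A {\it weighted utility} preference is represented by $(f\cdot p)/(g\cdot p)$, where $g\in\R^{N+1}_{++}$ and $f$ is not a multiple of $g$. A random utility on this class is a random weighted utility (RWU). As in \cite{Fishburn:1983}, $p\succsim q$ if and only if $\omega(p,q)\geq0$, where $\omega$ is the skew-symmetric bilinear form
$$\omega(x,y)\coloneqq(f\cdot x)(g\cdot y)-(f\cdot y)(g\cdot x).$$
Given interior lotteries $p\not\sim q$, define the linear functionals
\begin{equation}\label{eq:ab}
a\coloneqq\frac{\omega(\cdot,q)}{\omega(p,q)},\qquad b\coloneqq\frac{\omega(p,\cdot)}{\omega(p,q)}.
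\end{equation}
They form a basis of the span of $f$ and $g$. Evaluating at $(p,q)$ gives
\begin{equation}\label{eq:plucker}
\omega(x,y)=\omega(p,q)\big[a(x)b(y)-a(y)b(x)\big].
\end{equation}
Since $a$ and $b$ are the multiples of $h(q)$ and $h(p)$ with $a(p)=b(q)=1$, the preference determines $\omega$ up to a positive factor.

One family will be used repeatedly. For $(\theta,\theta')$ in a small ball around $0\in\R^{2N-2}$, the local utility
\begin{equation}\label{eq:wu}
u_j(v)=u_j^0+\theta_j+\theta'_jv
\end{equation}
gives the monotone weighted utility with $f=(0,u^0+\theta,1)$ and $g=(1,\mathbf 1-\theta',1)$. If $p\neq q$, then $\omega(p,q)$ is a polynomial of degree at most two in $(\theta,\theta')$. Setting $\theta'=0$ shows that its affine part is nonzero.

\section{Non-Uniqueness of RIEU}
\subsection{What choice reveals}
Let $\lambda$ be the uniform distribution on $\Delta$. For $\succsim\ \in\Omega_B$, put $T(p)\coloneqq\lambda\{q:q\prec p\}$. The following lemma is proved in Appendix~\ref{app:path}.

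\begin{lem}\label{lem:path}
The function $T$ is a continuous representation of $\succsim$ with range $[0,1]$. Interior lotteries are intermediate, indifference sets are $\lambda$-null, and each intermediate lottery has a unique normal. The path $\gamma:(0,1)\to H$ defined by $\gamma(T(p))=h(p)$ is jointly measurable in $(t,\succsim)$. It visits a given compact subset of $H$ only during a compact interval of times, and it is Lipschitz on every compact interval. Neither the interval nor the Lipschitz constant depends on $\succsim$.
\end{lem}

A {\it test form} is a smooth one-form on $H$ with compact support. The {\it flow} of $\succsim$ assigns to each test form $\alpha$ its line integral
$$J_\succsim(\alpha)\coloneqq\int_\gamma\alpha.$$
By Lemma~\ref{lem:path}, this is a bounded measurable function of $\succsim$. It is unaffected by increasing reparametrizations of the path.

\begin{thm}\label{thm:flow}
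Let $k\geq1$. A finite signed measure $\sigma$ on $\Omega_B$ vanishes on all sets $\bigcap_{i=1}^k\NN(D_i,A_i)$ if and only if
\begin{equation}\label{eq:moment}
\int J_\succsim(\alpha_1)\cdots J_\succsim(\alpha_k)\,d\sigma=0\quad\text{for all test forms }\alpha_1,\dots,\alpha_k.
\end{equation}
In particular, two RIEUs induce the same random choice if and only if they have the same mean flow.
\end{thm}

\begin{proof}
We first take $k=1$. For $p\in\Delta$, restrict $\sigma$ to the event that $p$ is intermediate, and let $\sigma_p$ be the image of this restriction under $h(p)$. For $\phi\in C_c^\infty(H)$, define a finite signed measure on $H$, carried by the support of $\phi$, by
$$m_\phi(B)\coloneqq\int\!\!\int_0^1\mathbf 1_B(\gamma(t))\,(\phi\circ\gamma)'(t)\,dt\,d\sigma.$$
We have $\gamma(t)\cdot p>0$ exactly when $t<T(p)$. The integral of $(\phi\circ\gamma)'$ over $(0,T(p))$ is $\phi(h(p))$ if $p$ is intermediate, and zero otherwise. Hence, for all $p\in\Delta$ and $\psi\in C_c^\infty(H)$,
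\begin{equation}\label{eq:key}
m_\phi\{h:h\cdot p>0\}=\int\phi\,d\sigma_p,\qquad \int\psi\,dm_\phi=\int J_\succsim(\psi\,d\phi)\,d\sigma.
\end{equation}

{\it Only if.} Let $p$ be interior. The sets $\{h\in H:h\cdot q\leq0\ \forall\,q\in D\}$, with $D\subset\Delta$ finite and possibly empty, form a $\pi$-system generating the Borel sets of $H$. The preimage of such a set is the event that $p$ is optimal in $D\cup\{p\}$. Thus $\sigma_p=0$.

Let $\phi$ be supported in $H^*$, and write $x=(p_1,\dots,p_{N-1})$. In the coordinates $(v,u)$, the first identity in (\ref{eq:key}) gives
$$m_\phi\{v-x\cdot u<t\}=0\quad\text{whenever }x\in\R^{N-1}_{++}\text{ and }0<t<1-\textstyle\sum_jx_j.$$
For small $x$, this range of $t$ contains all values of $v-x\cdot u$ on the support of $\phi$. So the image of $m_\phi$ under $v-x\cdot u$ is zero, and the Fourier transform of $m_\phi$ vanishes on the line through $(1,-x)$. These lines cover a nonempty open set. The transform is analytic because $m_\phi$ has compact support, so $m_\phi=0$.

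The copies of $H^*$ obtained by relabeling the prizes cover $H$. By a partition of unity, every test form is a finite sum of forms $\psi\,d\phi$ with $\phi$ supported in one such copy. The second identity in (\ref{eq:key}) now gives (\ref{eq:moment}).

{\it If.} By (\ref{eq:key}), every $m_\phi$ is zero, and hence $\sigma_p=0$ for every $p\in\Delta$. Taking $p$ interior gives $\sigma(\Omega_B)=0$. It remains to deal with best lotteries, which have no normal.

Fix $q\in\Delta$ and a nonempty set $S$ of indices, and let $r_j=\frac12(w_j+q)$. By betweenness, $w_j\succ q$ if and only if $r_j\succ q$, and then $r_j$ is intermediate. So the event $\{w_j\succ q\ \forall\,j\in S\}$ is the disjoint union over $j\in S$ of the events
$$\{r_j\succ q;\ \ r_i\succ r_j\text{ for }i\in S,\,i<j;\ \ r_i\succsim r_j\text{ for }i\in S,\,i>j\}.$$
The $j$th event says that $r_j$ is intermediate and that $h(r_j)$ lies in a certain Borel set, so $\sigma$ vanishes on it. A lottery is best exactly when no prize is strictly better. By inclusion--exclusion, $\sigma\{q\text{ is best}\}=0$. All members of a menu $B$ are best exactly when their barycenter is, so $\sigma\{\text{all members of }B\text{ are best}\}=0$.

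Now let $p\in A\subsetneq D$. On $\NN(D,A)$, the lottery $p$ is intermediate or best. The first part has measure zero because $\sigma_p=0$. The second part is the event that all members of $A$ are best and no member of $D\setminus A$ is. It has measure zero by inclusion--exclusion. The case $A=D$ follows from $\sigma(\Omega_B)=0$.

{\it General $k$.} The case $k=1$ applies to $F\sigma$ for every bounded measurable $F$. Taking for $F$ the product of the other $k-1$ factors, we may replace the indicators of the sets $\NN(D_i,A_i)$ by the functions $J_\succsim(\alpha_i)$, or conversely, one factor at a time.
\end{proof}

In the first example of \cite{Lin:2020}, two paths meet and their tails are exchanged, which leaves the sum of their flows unchanged. Theorem~\ref{thm:flow} says that every instance of non-uniqueness consists of two decompositions of a single flow into paths.

If all paths under consideration lie in $H^*$, it is enough to verify (\ref{eq:moment}) for test forms supported in $H^*$. To see this, multiply arbitrary test forms by cutoff functions increasing to the indicator of $H^*$, and use dominated convergence.

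\subsection{How many parameters can be identified}
A set is {\it semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{definition}
A semialgebraic model with $d$ parameters is a family $\{\succsim_\theta\}_{\theta\in\Theta}$ of distinct betweenness preferences, where $\Theta\subset\R^d$ is nonempty and open, such that $\{(\theta,p,q):p\succsim_\theta q\}$ is semialgebraic.
\end{definition}

Local utility may have kinks whose locations depend on $\theta$, as it does under disappointment aversion. We write $J_\theta$ for the flow of $\succsim_\theta$.

\begin{thm}\label{thm:dim}
Let $k\geq1$.
\begin{enumerate}[(i)]
\item No semialgebraic model with $d>kN$ parameters is identified by $k$ menus. In fact, every distribution on $\Theta$ that dominates a positive multiple of Lebesgue measure on some ball induces the same joint choice across $k$ menus as a continuum of other distributions on $\Theta$.
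\item There is a semialgebraic model of monotone preferences with $kN$ parameters that is identified by $k$ binary menus.
\end{enumerate}
\end{thm}

For weighted utility and $k=1$, \cite{Lin:2026} perturbs a density by means of an explicit differential operator. We use the same kind of perturbation, and show that a suitable operator exists in every model with $d>kN$.\footnote{Obtaining a differential equation by counting derivatives is a classical device in the study of superpositions of functions; see \cite{Ostrowski:1920}.} The reason is the following estimate, proved in Appendix~\ref{app:count}. Its exponent is the dimension of $H$.

\begin{lem}\label{lem:count}
In a semialgebraic model, every ball in $\Theta$ contains an open ball $U$ on which, after relabeling, $w_N$ is best and $w_0$ is worst, and on which the following holds. For each test form $\alpha$ supported in $H^*$, the function $\theta\mapsto J_\theta(\alpha)$ is smooth. There is a constant $K$ such that, for all $\theta\in U$ and $r\geq1$, the functionals $\alpha\mapsto\partial_\theta^\beta J_\theta(\alpha)$ with $|\beta|\leq r$ span a space of dimension at most $Kr^N$.
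\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part (ii) is proved in Section~\ref{sec:linear}. For (i), let $\mu$ be the given distribution, and choose $U$ inside the given ball by Lemma~\ref{lem:count}. Let $\mathcal G$ be the set of functions $F(\theta)=\prod_{i=1}^kJ_\theta(\alpha_i)$ with all $\alpha_i$ supported in $H^*$. Fix $r$ so large that
$$(Kr^N)^k<\binom{r+d}{d}.$$
Let $S(\theta)$ be the span of the vectors $(\partial^\beta F(\theta))_{|\beta|\leq r}$, $F\in\mathcal G$. By Leibniz's rule, such a vector is a multilinear function of the corresponding vectors for the $k$ factors. Hence $\dim S(\theta)\leq(Kr^N)^k$, and $S(\theta)$ is a proper subspace.

Choose a point of $U$ where $\dim S(\theta)$ is largest. On a neighborhood $U'$ of this point, finitely many fixed members of $\mathcal G$ supply a basis of $S(\theta)$. After shrinking $U'$, there is therefore a smooth, nowhere zero vector $(c_\beta(\theta))$ orthogonal to $S(\theta)$. The operator $P\coloneqq\sum_\beta c_\beta\partial^\beta$ annihilates $\mathcal G$ on $U'$.

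The formal adjoint $P^*$ is nonzero, so we can choose $\psi\in C_c^\infty(U')$ with $P^*\psi\neq0$. Let $\sigma$ have density $P^*\psi$. Then $\int F\,d\sigma=\int\psi\,PF\,d\theta=0$ for all $F\in\mathcal G$. By Theorem~\ref{thm:flow}, $\sigma$ vanishes on every event defined by choices from $k$ menus. In particular its total mass is zero. For all small $\epsilon$, the measure $\mu+\epsilon\sigma$ is thus a probability distribution with the same joint choice as $\mu$.
\end{proof}

Disappointment aversion has $N$ parameters, so no semialgebraic extension of it by a further parameter is identified from random choice. The family (\ref{eq:wu}) has $2N-2$ parameters, which exceeds $N$ exactly when there are at least four prizes. This accounts for the threshold found by \cite{Lin:2026}. Finally, polynomial local utilities near $u^0$ give semialgebraic models with arbitrarily many parameters, which proves the following.

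\begin{cor}
No design identifies the class of monotone betweenness preferences.
\end{cor}

\section{Restoring Uniqueness}
We first characterize identification for models that are linear in their parameters, and then turn to weighted utility.

\subsection{Linear models}\label{sec:linear}
A {\it linear model} is a family $\{\succsim_\theta\}_{\theta\in\Theta}$ of distinct betweenness preferences, all with best prize $w_N$ and worst prize $w_0$, whose local utilities are
$$u(v,\theta)=c(v)+C(v)\theta.$$
Here $\Theta\subset\R^d$ is nonempty, open and bounded, and the vector $c(v)$ and the matrix $C(v)$ are continuously differentiable on $(0,1)$. Define
$$\Gamma_k\coloneqq\Big\{\sum_{i=1}^kC(v_i)^\top x_i:\ v_i\in(0,1),\ x_i\in\R^{N-1}\Big\}\subset\R^d.$$

\begin{prop}\label{prop:linear}
For a linear model, the following are equivalent: (a) it is identified by $k$ binary menus; (b) it is identified by $k$ menus; (c) no nonzero polynomial vanishes on $\Gamma_k$.
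\end{prop}

\begin{proof}
Clearly (a) implies (b). Assume (c). For $x\in\R_+^{N-1}$, $t\in\R$ and small $\delta>0$,
\begin{equation}\label{eq:probe}
q=p_v+\delta\Big(\sum_jx_j(w_j-w_0)-t(w_N-w_0)\Big)
\end{equation}
is a lottery. By (\ref{eq:local}), it is ranked against $p_v$ by the sign of $x\cdot u(v,\theta)-t$. So $k$ binary menus reveal the joint distribution of $x_i\cdot u(v_i,\theta)$, $i=1,\dots,k$. If $\mu$ and $\mu'$ induce the same data, then for each $r$ the polynomial $\xi\mapsto\int(\xi\cdot\theta)^r\,d(\mu-\mu')$ vanishes at $\sum_iC(v_i)^\top x_i$ for all nonnegative $x_i$, and hence for all $x_i$. By (c) it is zero. Thus $\mu$ and $\mu'$ have the same moments. As $\Theta$ is bounded, $\mu=\mu'$, which proves (a).\footnote{This step follows the moment argument of \cite{Lin:2020} and the sharp Cram\'er--Wold theorem of \cite{Cuesta:2007}.}

Now suppose that a polynomial $P\neq0$ vanishes on $\Gamma_k$. Fix $v_1,\dots,v_k$. Let $\mathcal G_e$ be the span of the functions $Q(\theta)G(C(v_1)\theta,\dots,C(v_k)\theta)$, where $G$ is smooth and $Q$ is a polynomial of degree at most $e$. By the chain rule, $P(\partial)$ annihilates $\mathcal G_0$. By Leibniz's rule, it then maps $\mathcal G_e$ into $\mathcal G_{e-1}$. For test forms supported in $H^*$, the product $\prod_iJ_\theta(\alpha_i)$ is an integral over $(v_1,\dots,v_k)$ of members of $\mathcal G_k$, because $\partial_vu$ is affine in $\theta$. It is therefore annihilated by $P(\partial)^{k+1}$.

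Take a nonzero $\psi\in C_c^\infty(\Theta)$. The density $P(-\partial)^{k+1}\psi$ is nonzero, as its Fourier transform shows, and it satisfies (\ref{eq:moment}). By Theorem~\ref{thm:flow}, adding a small multiple of it to the uniform density on $\Theta$ shows that (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(ii)]
Let $u_1-u_1^0$ be a polynomial in $v$ of degree at most $2k-1$. For $j\geq2$, let $u_j-u_j^0$ be a polynomial of degree at most $k-1$. The parameters are the $2k+(N-2)k=kN$ coefficients, restricted to a small ball around zero. The coordinates of a point of $\Gamma_k$ are the sums $\sum_ix_{ij}v_i^l$, where $0\le l<2k$ for $j=1$ and $0\le l<k$ for $j\geq2$.

Suppose that the $v_i$ are distinct and the $x_{i1}$ are nonzero. The Jacobian of these sums is block triangular. Its block for $j=1$, in the variables $(x_{i1},v_i)_i$, is a confluent Vandermonde matrix with rescaled columns. Its other diagonal blocks are Vandermonde matrices. So $\Gamma_k$ has nonempty interior, and (c) holds.
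\end{proof}

Theorem~\ref{thm:dim}(i) does not extend to analytic models. For any $d$, choose $\eta_1,\dots,\eta_d$ linearly independent over the rationals. For small $\theta$, let
$$u_1(v,\theta)=u_1^0+\sum_{l=1}^d\theta_le^{\eta_lv},\qquad u_j=u_j^0\ \text{ for }j\geq2.$$
The set $\Gamma_1$ contains the curve $(e^{\eta_1v},\dots,e^{\eta_dv})$. Distinct monomials restrict to distinct exponentials on this curve, so no nonzero polynomial vanishes on it. This model has $d$ parameters and is identified from binary random choice.

\subsection{Random weighted utility with three prizes}
The reverse of the weighted utility preference given by $\omega$ is the one given by $-\omega$. Let $\check\mu$ denote the image of $\mu$ under reversal. Say that $\mu$ has {\it no ties} if $\mu\{p\sim q\}=0$ whenever $p\neq q$.

\begin{prop}\label{prop:three}
Suppose that there are three prizes, and let $\mu$ be an RWU. Binary random choice determines $\mu-\check\mu$. If $\mu$ and $\check\mu$ are mutually singular, then no other RWU induces the same binary random choice as $\mu$. If $\mu$ has no ties, the converse also holds.
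\end{prop}

\begin{proof}
Identify the plane of $\Delta$ affinely with $\mathbb C$, so that the closed unit disc lies in the interior of $\Delta$. Every skew-symmetric form can be written on lotteries as
$$\omega(z',z)=\im\big[\overline{(y-tz)}\,(z'-z)\big],\qquad(y,t)\in\mathbb C\times\R.$$
For a weighted utility preference, $y-tz\neq0$ on $\Delta$, since no lottery is indifferent to all others. We can therefore normalize $|y|=1$, and then $|t|<1$. Reversal sends $(y,t)$ to $(-y,-t)$.

Let $\mu$ and $\mu'$ induce the same binary random choice, and put $\tau=(\mu-\check\mu)-(\mu'-\check\mu')$. This signed measure changes sign under reversal. For $|z|<1$ and every angle $\varphi$,
$$\int\sgn\im\big[\overline{(y-tz)}\,e^{i\varphi}\big]\,d\tau=0.$$
Multiply by $e^{il\varphi}$, with $l$ odd, and integrate over $\varphi$. Since $\int_0^{2\pi}\sgn(\sin\varphi)e^{il\varphi}d\varphi=4i/l$, we obtain
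\begin{equation}\label{eq:odd}
\int\Big(\frac{y-tz}{|y-tz|}\Big)^l\,d\tau=0.
\end{equation}
Let $\kappa=ty$. For $l=1$ the integrand is $y(1-\bar\kappa z)^{1/2}(1-\kappa\bar z)^{-1/2}$. Expand it in powers of $z$ and $\bar z$.\footnote{This adapts the proof of unique continuation for Riesz potentials by inversion and polynomial approximation; see \cite{Ilmavirta:2020}.} None of the binomial coefficients is zero, so $\int y\,\bar\kappa^j\kappa^m\,d\tau=0$ for all $j,m\geq0$. By the Stone--Weierstrass theorem, the image of the measure $y\tau$ under $\kappa$ is zero.

When $t\neq0$, the number $\kappa$ determines $(y,t)$ up to sign. Hence every bounded Borel function that is odd under reversal and vanishes on $\{t=0\}$ has the form $yG(\kappa)$, and its $\tau$-integral is zero. Even functions have integral zero as well. So $\tau$ is carried by the circle $\{t=0\}$. Its odd Fourier coefficients vanish by (\ref{eq:odd}), and its even ones vanish by symmetry. Thus $\tau=0$.

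Suppose that $\mu(E)=1$ and $\check\mu(E)=0$. Then $\mu'(E)-\check\mu'(E)=1$, so $\mu'(E)=1$ and $\check\mu'(E)=0$. Restricting $\tau=0$ to $E$ gives $\mu=\mu'$.

Conversely, suppose that $\mu$ has no ties and that $\nu=\mu\wedge\check\mu$ is nonzero. The measure $\nu$ is invariant under reversal and has no ties, so it divides its mass equally in every binary menu. Replace it by a different measure with the same mass and these two properties, such as a symmetrized density on the family (\ref{eq:wu}). This changes $\mu$ but not binary random choice.
\end{proof}

A monotone preference has $w_N\succ w_0$, so a monotone RWU and its reversal are mutually singular. Proposition~\ref{prop:three} thus contains Proposition 3 of \cite{Lin:2020}. It also shows that the competing distributions need not be assumed monotone.

\subsection{Random joint choice across menus}
By (\ref{eq:plucker}), a weighted utility preference is determined by two indifference hyperplanes and one strict comparison. A binary menu tests only one linear inequality on a hyperplane. As in the Cram\'er--Wold theorem, however, one linear combination at a time is enough to recover a distribution.\footnote{\cite{Lin:2026} uses that theorem to recover the distribution of a single indifference hyperplane.} For this reason the number of menus does not grow with the number of prizes.

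\begin{thm}\label{thm:wu}\leavevmode
\begin{enumerate}[(i)]
\item With three prizes, every design identifies monotone weighted utility. A design identifies weighted utility if and only if it has at least two menus.
\item With four or more prizes, a design identifies monotone weighted utility if and only if it has at least two menus. It identifies weighted utility if and only if it has at least two menus and is not $(2,2)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Sufficiency.} Adding or enlarging menus preserves identification, so we need only treat the designs in Table~\ref{tab}. The design $(2)$ is covered by Proposition~\ref{prop:three}.

Let two RWUs $\mu$ and $\mu'$ induce the same data. Indifference sets are null, so by Fubini's theorem almost every pair $(p,q)$ of interior lotteries satisfies $(\mu+\mu')\{p\sim q\}=0$. Fix such a pair. Let $\varepsilon=\sgn\omega(p,q)$, and define $a$ and $b$ by (\ref{eq:ab}). By (\ref{eq:plucker}), it suffices to recover the distribution of $(\varepsilon,a,b)$.

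For $x,y\in\R^{N+1}$ and $s,t\in\R$, put
\begin{align*}
X&\coloneqq\sgn\omega(x-sp,q)=\varepsilon\sgn(a(x)-s),\\
Y&\coloneqq\sgn\omega(p,y-tq)=\varepsilon\sgn(b(y)-t).
\end{align*}
For small $\delta>0$, let $q'$ and $p'$ be the lotteries proportional to $q+\delta(x-sp)$ and $p+\delta(y-tq)$. Then $X=\sgn\omega(q',q)$ and $Y=\sgn\omega(p,p')$. Consequently
\begin{equation}\label{eq:event}
\{\varepsilon=1,\ a(x)>s,\ b(y)>t\}=\{p\succ q,\ p\succ p',\ q'\succ q\}.
\end{equation}
The probability of this event is observed under the design $(2,2,2)$. It is also observed under $(3,2)$, from the menus $\{p,q,p'\}$ and $\{q,q'\}$. Varying $s$ and $t$ gives the distribution of $(a(x),b(y))$ on $\{\varepsilon=1\}$, and therefore
$$\int_{\{\varepsilon=1\}}e^{i(a(x)+b(y))}\,d\mu.$$
As a function of $(x,y)$, this is the Fourier transform of the distribution of $(a,b)$ on $\{\varepsilon=1\}$. So $\mu$ and $\mu'$ agree on $\{p\succ q\}$. Exchanging $p$ and $q$ gives $\mu=\mu'$.

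If all preferences are monotone, choose the pair so that $p$ dominates $q$. This is possible because such pairs have positive measure. Then $\varepsilon=1$ almost surely, the comparison $p\succ q$ can be dropped from (\ref{eq:event}), and $(2,2)$ suffices.

Without monotonicity, $(2,2)$ still reveals
$$\int XY\,d\mu=\int\sgn(a(x)-s)\sgn(b(y)-t)\,d\mu.$$
Take a rectangle in the $(s,t)$-plane whose endpoints are not atoms of $a(x)$ or $b(y)$. The mixed difference of this function over the rectangle is four times the probability that $(a(x),b(y))$ lies in it. As before, this determines the distribution of $(a,b)$. The pair $(a,b)$ specifies the preference up to reversal, so $\mu+\check\mu$ is determined. With three prizes, Proposition~\ref{prop:three} supplies $\mu-\check\mu$, and hence $\mu$.

{\it Necessity.} With three prizes, \citet[Section 3.2]{Lin:2020} gives distinct RWUs with the same random choice. In them, the common point of the indifference lines is uniform on a circle around $\Delta$, and the two directions of increasing preference are equally likely. Random choice does not depend on the circle.

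Let $N\geq3$. Since $2N-2>N$, Theorem~\ref{thm:dim} gives distinct absolutely continuous distributions $\mu$ and $\mu'$ on the monotone family (\ref{eq:wu}) with the same random choice; see also \citet[Proposition 2]{Lin:2026}. So one menu is not enough. Neither distribution has ties, because $\omega(p,q)$ is a nonzero polynomial in the parameters. Now put
$$\nu=\tfrac12(\mu+\check\mu'),\qquad\check\nu=\tfrac12(\check\mu+\mu').$$
These RWUs differ on $\{w_N\succ w_0\}$. Code the choices from two binary menus by $X,Y\in\{-1,1\}$. Since $\mu$ and $\mu'$ induce the same random choice, $X$ and $Y$ have mean zero under both $\nu$ and $\check\nu$. The product $XY$ is unchanged by reversal, so it has the same mean under both. These three means determine the distribution of $(X,Y)$. Hence $(2,2)$ does not identify weighted utility.
\end{proof}

The sufficiency arguments are local. The pair $(p,q)$, and the disc in the proof of Proposition~\ref{prop:three}, can be placed in any given nonempty open subset of $\Delta$. Only menus contained in that subset are then needed.

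\section{Conclusions}
Within the betweenness class, random choice carries exactly the information in a flow on the $N$-dimensional space of hyperplanes. For semialgebraic models, this limits identification to $N$ parameters per jointly observed menu. For weighted utility, two menus with five lotteries between them are enough for any number of prizes, and Table~\ref{tab} shows when less will do.

The bound $d\leq kN$ is necessary for a semialgebraic model but not sufficient. Outside linear models, we have no general test for identification simpler than Theorem~\ref{thm:flow}. Our arguments also rely on linear indifference sets, so they do not cover rank-dependent or cautious expected utility.

\appendix
\appendixpage
\section{Proof of Lemma~\ref{lem:path}}\label{app:path}
{\bf Normals.} Let $p$ be intermediate. The sets $\{q\succ p\}$ and $\{q\prec p\}$ are nonempty, disjoint, convex and open in $\Delta$. So some unit vector $h$ is nonnegative on the first and nonpositive on the second. By openness it takes both signs on $\Delta$, that is, $h\in H$. Every zero of $h$ in $\Delta$ is then a limit of points of either sign, so it belongs to neither open set. By betweenness, every $q\sim p$ is a limit of points of both sets, so $h\cdot q=0$. Thus $h$ is a normal.

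For any $h\in H$, the interior lotteries orthogonal to $h$ span $h^\perp$. It follows that two distinct members of $H$ have strictly opposite signs on some nonempty open subset of $\Delta$. In particular, the normal is unique.

\medskip\noindent{\bf The function $T$.} An interior $p$ is a strict mixture of a worst lottery $r$ and some $r'$. Either $r'\succ r$, and then $r'\succ p$, or $r'\sim r$, and then $p$ is worst. In neither case is $p$ best. By symmetry, it is not worst either. So every indifference set lies in a hyperplane or in the boundary of $\Delta$, and is null. Dominated convergence shows that $T$ is continuous. It equals $0$ at worst lotteries and $1$ at best ones. If $p\succ q$, the lotteries strictly between them form a nonempty open set, so $T(p)>T(q)$.

\medskip\noindent{\bf Uniform bounds.} The function $L(h)=\lambda\{q:h\cdot q<0\}$ is continuous on the unit sphere. Moreover, $H=\{0<L<1\}$ and $L(\gamma(t))=t$. This proves the claim about visiting times. It also shows that $\gamma$ maps a compact interval $I\subset(0,1)$ into the compact set $L^{-1}(I)\subset H$.

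Let $\rho(h,h')$ be the measure of the set of lotteries on which $h$ and $h'$ have different signs. Then $\rho(\gamma(t),\gamma(t'))=|t-t'|$. For the Lipschitz bound, it thus suffices to show that $\rho(h,h')/|h-h'|$ is bounded away from zero for distinct $h,h'$ in a compact subset of $H$.

Suppose that the ratio tends to zero along $(h_m,h'_m)$, and let $\epsilon_m=|h_m-h'_m|$. Along a subsequence both sequences converge, necessarily to the same $h\in H$, and $(h'_m-h_m)/\epsilon_m$ converges to a unit vector $e\perp h$. Choose an interior $q^*$ with $h\cdot q^*=0\neq e\cdot q^*$. Exchanging the sequences if necessary, assume that $e\cdot q^*=2c>0$. On a small ball $B\subset\Delta$ around $q^*$, we have $(h'_m-h_m)\cdot q\geq c\epsilon_m$ for large $m$. So the signs differ on the slab $\{q\in B:-c\epsilon_m<h_m\cdot q<0\}$. Since $h_m\cdot q^*\to0$, this slab has measure at least a positive constant times $\epsilon_m$, a contradiction.

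\medskip\noindent{\bf Measurability.} The set $\{q\prec p\}$ is convex, so $T(p)$ is the limiting proportion of the lotteries with denominator $m$ that belong to it. Hence $T(p)$ is measurable in $\succsim$. This also shows that comparisons of rational lotteries determine the continuous function $T$, and so the preference. The sets $\{h:h\cdot q>0\}$ with $q$ rational separate the points of $H$, so they generate its Borel sets. Their preimages under $\gamma(t)$ are the events $\{T(q)>t\}$. Thus $\gamma(t)$ is measurable in $\succsim$. Being continuous in $t$, it is jointly measurable.\qed

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
We use three standard facts \citep{Bochnak:1998}. First, sets defined from semialgebraic sets by quantifiers are semialgebraic. Second, given a semialgebraic function on $(0,1)\times U$, where $U$ is a ball, we may shrink $U$ so that the function is analytic on each band $\{b_{i-1}(\theta)<v<b_i(\theta)\}$, for some analytic semialgebraic functions $0=b_0<\dots<b_m=1$. Third, an analytic semialgebraic function on a connected open set is algebraic over the field of rational functions.

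For each $\theta$, some prize is best and some prize is worst. The finitely many possibilities define semialgebraic sets, one of which has interior in the given ball. So we may assume that $w_N$ is best and $w_0$ is worst on a ball $U$. The local utility $u(v,\theta)$ is semialgebraic, and it is continuous in $v$ by Lemma~\ref{lem:path}. Choose bands for it as above. For a test form $\alpha=\alpha_0\,dv+\sum_j\alpha_j\,du_j$ supported in $H^*$,
\begin{equation}\label{eq:J}
J_\theta(\alpha)=\int_0^1\Big[\alpha_0(v,u)+\sum_{j=1}^{N-1}\alpha_j(v,u)\,\partial_vu_j\Big]dv,\qquad u=u(v,\theta).
\end{equation}
We shall shrink $U$ finitely many more times, independently of $r$.

\medskip\noindent{\bf Step 1: Smoothness.} Fix $0<i<m$, an index $j$ and a sign. For small $s>0$, let $y(s,\theta)=u_j(b_i(\theta)\pm s,\theta)$. We claim that, after shrinking $U$, the function $y(s^\ell,\theta)$ extends analytically across $s=0$ for some integer $\ell\geq1$. This is Puiseux's theorem with parameters, and we recall the argument.

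The function $y$ is a root of an irreducible polynomial with coefficients in $\R[s,\theta]$. Write the product of its leading coefficient and its discriminant as $s^nQ(s,\theta)$ with $Q(0,\cdot)\not\equiv0$. Choose $\theta^*\in U$ with $Q(0,\theta^*)\neq0$. The complex roots form a finite unramified covering of the product of a punctured disc around $s=0$ and a polydisc around $\theta^*$. Hence $y(s^\ell,\theta)$ extends holomorphically to such a product for some $\ell$, with at most a pole along $s=0$. For real $\theta$ it has a finite limit as $s\downarrow0$, so the polar part vanishes. This proves the claim.

In (\ref{eq:J}), substitute $v=b_i(\theta)\pm s^\ell$ on a short interval on each side of each $b_i$, $0<i<m$. Since $\alpha$ vanishes near $v=0$ and $v=1$, this expresses $J_\theta(\alpha)$ as a finite sum of integrals with smooth integrands and smooth limits. Thus $J_\theta(\alpha)$ is smooth in $\theta$, and $\partial^\beta_\theta J_\theta$ is a Schwartz distribution of order at most $|\beta|$, with $N$ components. The claim also shows that $u$ is jointly continuous.

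\medskip\noindent{\bf Step 2: Products of derivatives.} Fix a band. Consider all products of partial derivatives of the $u_j$ with respect to $(v,\theta)$, in which each factor has order at least one and the orders add up to at most $r+1$. The empty product is included. We show that, for fixed $\theta$, these functions of $v$ span a space of dimension $O(r)$.

The $u_j$ generate a finite extension of the field $\R(v,\theta)$. It is closed under differentiation, as one sees by differentiating minimal polynomials. Choose a basis $e_1=1,e_2,\dots,e_M$ consisting of monomials in the $u_j$. There are a nonzero polynomial $R(v,\theta)$ and an integer $c\geq\deg R$ such that, with
$$F_n\coloneqq\Big\{R^{-n}\sum_{l=1}^MP_le_l:\ P_l\in\R[v,\theta],\ \deg P_l\leq cn\Big\},$$
the space $F_1$ contains every $u_j$, every product $e_le_{l'}$ and every first derivative of every $e_l$. It follows that
$$F_n\subset F_{n+1},\qquad\partial F_n\subset F_{n+1},\qquad F_nF_{n'}\subset F_{n+n'+1}.$$
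So the products in question belong to $F_{3(r+1)}$. Shrink $U$ so that $R(\cdot,\theta)\not\equiv0$ for all $\theta\in U$. For fixed $\theta$, the products then span a space of dimension at most $M(3c(r+1)+1)$.

\medskip\noindent{\bf Step 3: Counting.} Fix $\theta\in U$, and let $E$ be the span of the $\partial^\beta_\theta J_\theta$ with $|\beta|\leq r$. Let $Z$ consist of the points $(b_i(\theta),u(b_i(\theta),\theta))$, $0<i<m$. Consider the map that restricts members of $E$ to test forms supported in $H^*\setminus Z$.

A member of its kernel is a distribution of order at most $r$ supported on $Z$. It is therefore a combination of derivatives of order at most $r$ of point masses on $Z$. As $H^*$ has dimension $N$, the kernel has dimension at most $(m-1)N\binom{r+N}{N}=O(r^N)$.

If $\alpha$ is supported in $H^*\setminus Z$, then by joint continuity of $u$ the integrand of (\ref{eq:J}) vanishes near each $(b_i(\theta),\theta)$. We may thus differentiate under the integral at fixed $v$, obtaining
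$$\partial_\theta^\beta J_\theta(\alpha)=\int_0^1\sum_{j=0}^{N-1}\sum_{|\eta|\leq r}A^\beta_{j\eta}(v)\,(\partial_u^\eta\alpha_j)(v,u(v,\theta))\,dv.$$
The coefficients $A^\beta_{j\eta}$ do not depend on $\alpha$, and on each band they lie in the space of Step 2. Since $u$ has $N-1$ coordinates, there are $O(r^{N-1})$ pairs $(j,\eta)$. The arrays $(A^\beta_{j\eta})_{j,\eta}$ therefore span a space of dimension $O(r^N)$, and the image of the restriction map has dimension $O(r^N)$ as well. All constants are independent of $\theta\in U$. Hence $\dim E\leq Kr^N$.\qed

\section{Finitely Additive Random Utility}\label{app:fa}
In this appendix only, an RWU is a finitely additive probability on the field generated by the sets $\NN(D,A)$.

\begin{prop}
Finitely additive RWU is identified by $\binom{N+1}{2}$ binary menus. It is not identified by $2N-2$ binary menus.
\end{prop}

For $N=2$, the first statement is Proposition 4 of \cite{Lin:2020}, and the second shows that his number three is optimal under finite additivity. For larger $N$ we do not determine the exact number.

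\begin{proof}
For the first statement we use a relation of the kind found in \cite{Varchenko:1987}. Every event in the field is a finite disjoint union of events that specify the signs of finitely many numbers $\ell_i=\omega(p_i,q_i)$, $i=1,\dots,m$. Suppose that $m>\binom{N+1}{2}$, which is the dimension of the space of skew-symmetric forms. Then $\sum_ic_i\ell_i=0$ identically in $\omega$, for some $c\neq0$. Exchanging $p_i$ and $q_i$ where necessary, assume that all $c_i\geq0$.

Substitute $\mathbf 1\{\ell_i<0\}=1-\mathbf 1\{\ell_i=0\}-\mathbf 1\{\ell_i>0\}$. The indicator of the event becomes a linear combination of indicators with fewer than $m$ comparisons, and of indicators of patterns with no negative sign. In a pattern of the latter kind, if some $\ell_i$ with $c_i>0$ is positive, the event is empty. Otherwise all these $\ell_i$ are zero, and one of the conditions is redundant. Induction on $m$ completes the argument.

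For the second statement, let $d=2N-2$. Parametrize the family (\ref{eq:wu}) by the vector $\xi\in\R^d$ with coordinates $u_j(\frac13)-u_j^0$ and $u_j(\frac23)-u_j^0$, and let $\omega_\xi$ be the associated form. Fix $1<e_1<\dots<e_d<2$. For $s=(s_0,\dots,s_d)\in\{-1,1\}^{d+1}$ and small $\epsilon>0$, consider the preference given by $s_0\omega_\xi$, where $\xi_l=s_0s_l\epsilon^{e_l}$.

If $p\neq q$, the polynomial $\omega_\xi(p,q)$ has a nonzero affine part, and its quadratic part is $o(\epsilon^{e_d})$. As $\epsilon\downarrow0$, the sign of $s_0\omega_\xi(p,q)$ is therefore eventually $\pm s_l$, where the index $l\in\{0,\dots,d\}$ and the sign $\pm$ depend only on $(p,q)$. The point masses at these preferences thus converge on every event of the field, to a finitely additive probability $\mu_s$. Every index occurs for some pair. For $l=0$ use $\{w_0,w_N\}$. For the others use (\ref{eq:probe}), with $v\in\{\frac13,\frac23\}$, $x$ the $j$th unit vector, and $t=u_j^0$.

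Average $\mu_s$ once over the $s$ with $\prod_ls_l=1$, and once over the $s$ with $\prod_ls_l=-1$. The two averages differ, because $d+1$ comparisons reveal $s$. Under both, any $d$ coordinates of $s$ are independent and uniform. So they induce the same joint choice across any $d$ binary menus.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bochnak et~al.(1998)]{Bochnak:1998}
Bochnak, J., Coste, M., and Roy, M.-F. (1998). {\it Real Algebraic Geometry}. Springer.

\bibitem[Caradonna and Turansick(2024)]{Caradonna:2024}
Caradonna, P.~P. and Turansick, C. (2024). Identifying restrictions on the random utility model. arXiv:2408.06547.

\bibitem[Chambers et~al.(2024)]{Chambers:2024}
Chambers, C.~P., Masatlioglu, Y., and Turansick, C. (2024). Correlated choice. {\it Theoretical Economics}, 19, 1087--1117.

\bibitem[Chew(1983)]{Chew:1983}
Chew, S.~H. (1983). A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. {\it Econometrica}, 51, 1065--1092.

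\bibitem[Cuesta-Albertos et~al.(2007)]{Cuesta:2007}
Cuesta-Albertos, J.~A., Fraiman, R., and Ransford, T. (2007). A sharp form of the Cram\'er--Wold theorem. {\it Journal of Theoretical Probability}, 20, 201--209.

\bibitem[Dekel(1986)]{Dekel:1986}
Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. {\it Journal of Economic Theory}, 40, 304--318.

\bibitem[Fiorini(2004)]{Fiorini:2004}
Fiorini, S. (2004). A short proof of a theorem of Falmagne. {\it Journal of Mathematical Psychology}, 48, 80--82.

\bibitem[Fishburn(1983)]{Fishburn:1983}
Fishburn, P.~C. (1983). Transitive measurable utility. {\it Journal of Economic Theory}, 31, 293--317.

\bibitem[Gul(1991)]{Gul:1991}
Gul, F. (1991). A theory of disappointment aversion. {\it Econometrica}, 59, 667--686.

\bibitem[Gul and Pesendorfer(2006)]{Gul:2006}
Gul, F. and Pesendorfer, W. (2006). Random expected utility. {\it Econometrica}, 74, 121--146.

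\bibitem[Ilmavirta and M\"onkk\"onen(2020)]{Ilmavirta:2020}
Ilmavirta, J. and M\"onkk\"onen, K. (2020). Unique continuation of the normal operator of the X-ray transform and applications in geophysics. {\it Inverse Problems}, 36, 045014.

\bibitem[Lin(2020)]{Lin:2020}
Lin, Y.-H. (2020). Random non-expected utility: Non-uniqueness. arXiv:2009.04173.

\bibitem[Lin(2026)]{Lin:2026}
Lin, Y.-H. (2026). On the (non-)uniqueness of random non-expected utility. arXiv:2607.15790.

\bibitem[Mackey(1957)]{Mackey:1957}
Mackey, G.~W. (1957). Borel structure in groups and their duals. {\it Transactions of the American Mathematical Society}, 85, 134--165.

\bibitem[Ostrowski(1920)]{Ostrowski:1920}
Ostrowski, A. (1920). \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. {\it Mathematische Zeitschrift}, 8, 241--298.

\bibitem[Turansick(2022)]{Turansick:2022}
Turansick, C. (2022). Identification in the random utility model. {\it Journal of Economic Theory}, 203, 105489.

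\bibitem[Varchenko and Gelfand(1987)]{Varchenko:1987}
Varchenko, A.~N. and Gelfand, I.~M. (1987). Heaviside functions of a configuration of hyperplanes. {\it Functional Analysis and Its Applications}, 21, 255--270.
\end{thebibliography}
\end{document}
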